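\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bcp}{\mathbb{CP}}
\newcommand{\ev}{\mathrm{ev}}

\title{The Loop Homology Spectral Sequence via Local Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{CJY} Cohen, Jones and Yan constructed a spectral sequence of algebras that starts from $H^*(M;H_*(\Omega M))$ and converges to the loop homology of a closed, oriented, simply connected manifold $M$. We give a short proof of their theorem. The \v{C}ech complex of chains on local sections of $LM\to M$ is a filtered differential graded algebra, so its spectral sequence is multiplicative by construction. This algebra acts on $H_*(LM)$, the loop product is linear for the action, and acting on the unit is an isomorphism by Poincar\'e duality. These facts identify its homology with the loop homology algebra.
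\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a closed, oriented manifold of dimension $d$ with free loop space $LM$, and write
$$\bh_*(LM)=H_{*+d}(LM;\bz).$$
Chas and Sullivan \cite{CS} made $\bh_*(LM)$ into a graded commutative algebra. Roughly, their product $x\circ y$ intersects the base points of two families of loops and concatenates the loops over the intersection. Cohen and Jones \cite{CJ} expressed it by a Thom--Pontryagin construction. Our goal is a simple proof of the following theorem of Cohen, Jones and Yan.

\begin{theorem}[\cite{CJY}]\label{ss}
For a closed, oriented, simply connected manifold $M$ there is a spectral sequence $\{E^r_{p,q},d^r: p\le 0,\ q\ge 0\}$ with these properties.
\begin{enumerate}
\item For every $r\ge1$ the page $E^r$ is a bigraded algebra, and $d^r:E^r_{p,q}\to E^r_{p-r,q+r-1}$ is a derivation.
\item $E^\infty$ is the associated graded algebra of a natural filtration of the algebra $\bh_*(LM)$.
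\item There is an isomorphism of algebras $E^2_{-m,n}\cong H^m(M;H_n(\Omega M))$, where the right side has the cup product with coefficients in the Pontryagin ring.
\item The spectral sequence is natural. A smooth, or merely continuous, map $f:M\to N$ to another such manifold, of dimension $d'$, induces maps $E^r_{p,q}(M)\to E^r_{p+d-d',q}(N)$ for $r\geq2$. They commute with the differentials, respect composition, and converge to $(Lf)_*$.
\end{enumerate}
\end{theorem}

\noindent Part (4) spells out the naturality asserted in \cite{CJY}, which is that of a regraded Serre spectral sequence. It is necessarily additive: a self-map of $S^n$ of degree $2$ sends the unit to twice the unit.

The proof in \cite{CJY} carries each constituent of the loop product through the Serre spectral sequence, and then identifies the resulting pairing on $E^2$. The same plan is followed with singular chains in \cite{KS,LB} and with geometric cycles and transversality by Meier \cite{Me}; see \cite{GS} for fiberwise monoids. Riegel \cite{R} obtains the theorem from Morse homology with differential graded coefficients, and Clivio and Riegel \cite{CR} extend his product to an $A_\infty$ structure.

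We begin instead with a filtered differential graded algebra $A$, the \v{C}ech complex of chains on the monoids of local sections of $LM\to M$. Its spectral sequence has properties (1) and (3) by inspection. The algebra $H_*(A)$ acts on $H_*(LM)$, and $\xi\mapsto\xi[M]$ is bijective by Poincar\'e duality. The action attaches a loop on the left, whereas $-\circ y$ attaches one on the right, so the two commute. Therefore
\begin{equation}\tag{$*$}\label{key}
(\xi[M])\circ(\eta[M])=\xi\bigl([M]\circ(\eta[M])\bigr)=\xi(\eta[M])=(\xi\eta)[M],
\end{equation}
which gives (2). The loop product never has to be filtered. We need no Gysin map of spectral sequences, no transversality, and no identification of a pairing on $E^2$.

The idea that loop homology is the cohomology of $M$ with coefficients in a fiberwise ring is not new. The closest earlier work is that of Klein \cite{K} and Cohen and Klein \cite{CK}, who use Poincar\'e duality for parametrized spectra; see also \cite{Cr}, and \cite{Ma,MT} for Hochschild cohomology versions. Our $A$ is an elementary substitute for their spectrum of sections. Commutation of the loop product with ordinary cap products appears in \cite[\S8]{CS} and \cite{T}. The double complexes we use are classical \cite{BT,Ze}. What we add is the use of the action of $A$ and the identity \eqref{key} to reduce the theorem to ordinary Poincar\'e duality.

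For completeness we also recover the two calculations of \cite{CJY}. Here $\Lambda$ denotes an exterior algebra over $\bz$.

\begin{theorem}[\cite{CJY}]\label{spheres}
As algebras, $\bh_*(LS^1)\cong\Lambda[a]\otimes\bz[t,t^{-1}]$ with $|a|=-1$ and $|t|=0$. For $n>1$,
$$\bh_*(LS^n)\cong\begin{cases}\Lambda[a]\otimes\bz[u],& n\text{ odd},\\ (\Lambda[b]\otimes\bz[a,v])/(a^2,ab,2av),& n\text{ even},\end{cases}$$
with $|a|=-n$, $|b|=-1$, $|u|=n-1$ and $|v|=2n-2$.
\end{theorem}

\begin{theorem}[\cite{CJY}]\label{proj}
As algebras,
$$\bh_*(L\bcp^n)\cong(\Lambda[w]\otimes\bz[c,u])/(c^{n+1},(n+1)c^nu,wc^n),$$
with $|w|=-1$, $|c|=-2$ and $|u|=2n$.
\end{theorem}

Section 1 recalls the loop product. Section 2 constructs $A$ and proves Theorem \ref{ss}. Section 3 deduces Theorems \ref{spheres} and \ref{proj}, essentially as in \cite{CJY}.

\section{The Loop Product and Its Unit}

Throughout, $M$ is closed, connected and oriented. We use Moore loops, so that concatenation is strictly associative and unital. This does not change the fiber homotopy type of the base point map $\ev:LM\to M$. We regard $M\subset LM$ as the loops of duration zero.

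Singular chains are normalized, and $\times$ is the shuffle product, which is strictly associative. Recall that for simplices $u$ and $s$, the terms of $u\times s$ are indexed by words consisting of $\dim u$ steps in $u$ and $\dim s$ steps in $s$. The sign of a word is the parity of the number of pairs in which a step in $s$ precedes a step in $u$. A face containing a step in $u$ has degenerate projection to the second factor.

Given a map of pairs $\pi:(Y,Y')\to(X,X')$ and a cocycle $t\in C^d(X,X')$, define
$$T:C_n(Y,Y')\to C_{n-d}(Y),\qquad T(s)=t\bigl(\pi\, s[n-d,\dots,n]\bigr)\,s[0,\dots,n-d].$$
This is the cap product with $\pi^*t$, with the sign for which $\partial T=T\partial$. The next lemma is a special case of the fact that the shuffle product is a map of coalgebras \cite{EM}.

\begin{lemma}\label{cap}
Let $G$ be a space, and define $T$ on $G\times Y$ using $\pi\circ\mathrm{pr}_2$. Then $T(g\times c)=g\times T(c)$ for all chains $g$ on $G$ and $c$ on $Y$.
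\end{lemma}

\begin{proof}
Let $g$ and $c$ be simplices. Since $t$ vanishes on degenerate simplices, a word contributes only if its last $d$ steps are steps in $c$. Deleting these steps leaves the sign unchanged, and yields each word for the product of $g$ with the front face of $c$ exactly once.
\end{proof}

Now take $\pi=\ev\times\ev:LM\times LM\to M\times M$. Let $t\in C^d(M\times M,M\times M-\Delta)$ represent the Thom class of the diagonal $\Delta$, with $t([M]\times\mathrm{pt})=1$. Choose a Riemannian metric and a positive $\rho$ below the injectivity radius. Let $W\subset LM\times LM$ consist of the pairs with distinct base points, and $V$ of the pairs whose base points are at distance less than $\rho$. Define
$$m:V\to LM,\qquad m(\alpha,\beta)=\alpha\lambda\beta\lambda^{-1},$$
where $\lambda$ is the shortest unit speed geodesic from $\alpha(0)$ to $\beta(0)$. For $y\in H_q(LM)$, the loop product $x\mapsto x\circ y$ is $(-1)^{dq}$ times the composite
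\begin{equation}\label{prod}
\begin{aligned}
H_*(LM)&\xrightarrow{\ \times y\ }H_{*+q}(LM\times LM)\longrightarrow H_{*+q}(LM\times LM,W)\\
&\xleftarrow{\ \cong\ }H_{*+q}(V,V\cap W)\xrightarrow{\ T\ }H_{*+q-d}(V)\xrightarrow{\ m_*\ }H_{*+q-d}(LM),
\end{aligned}
\end{equation}
where the backward arrow is excision.

This is the usual definition. The middle three arrows are the Thom--Pontryagin collapse followed by the Thom isomorphism. The inclusion $LM\times_MLM\subset V$ is a homotopy equivalence, and $m$ restricts to concatenation. The sign is the product of the signs attached in \cite{CJY} to the loop product and to the cap product. The formulation with geodesics is that of Hingston and Wahl \cite[Theorem A]{HW}, who credit the idea to Tamanoi. We include a proof of the familiar unit property, since it checks the sign.

\begin{proposition}\label{unit}
$[M]\circ y=y$ for every $y\in H_q(LM)$.
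\end{proposition}

\begin{proof}
We may compute inside $M\times LM$. On $V\cap(M\times LM)$, shrinking $\lambda$ is a homotopy from $m$ to $\mathrm{pr}_2$. Hence $[M]\circ y=(-1)^{dq}\,\mathrm{pr}_{2*}T([M]\times y)$. Let $u$ be a $d$-simplex of $M$ and $s$ a $q$-simplex of $LM$. The only term of $u\times s$ whose front $q$-face can have nondegenerate projection to $LM$ is the word that takes all steps in $s$ first. Its sign is $(-1)^{dq}$, so
$$\mathrm{pr}_{2\sharp}T(u\times s)=(-1)^{dq}\,t(u\times\mathrm{pt})\,s,$$
where $\mathrm{pt}$ is the base point of the last vertex of $s$. Now sum over a fundamental cycle of $M$.
\end{proof}

\section{The Section Algebra and Its Spectral Sequence}

In this section we prove Theorem \ref{ss}. Fix a triangulation $K$ of $M$ and order its vertices. With the Alexander--Whitney cup and cap products, $C^*(K)$ is a differential graded algebra in nonpositive degrees and $C_*(K)$ is a left differential graded module over it. Here we follow the Koszul sign rule, and write $\sigma^*$ for the cochain dual to a simplex $\sigma$.

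Let $U_\sigma$ be the open star of $\sigma$. It is contractible, it is the intersection of the stars of the vertices of $\sigma$, and $U_\tau\subset U_\sigma$ if $\sigma\subset\tau$. For a space $p:Y\to M$ over $M$, put $Y_\sigma=p^{-1}(U_\sigma)$. Let $G_\sigma$ be the space of sections of $\ev$ over $U_\sigma$, with the compact-open topology. It is a topological monoid under pointwise concatenation.

An \emph{$LM$-space} is a space $Y$ over $M$ with an associative, unital, fiberwise action $LM\times_MY\to Y$. For such a space $G_\sigma$ acts on $Y_\sigma$ by $(g,y)\mapsto g(p(y))\,y$. The shuffle product then makes $C_*(G_\sigma)$ a differential graded algebra and $C_*(Y_\sigma)$ a module over it.

\begin{definition}
For a space $Y$ over $M$, set
$$A=\bigoplus_\sigma\sigma^*\otimes C_*(G_\sigma),\qquad B(Y)=\bigoplus_\sigma\sigma\otimes C_*(Y_\sigma)\ \subset\ C_*(K)\otimes C_*(Y).$$
Both carry the differential of a tensor product. The product on $A$, and its action on $B(Y)$ when $Y$ is an $LM$-space, are
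\begin{align*}
(\sigma^*\otimes g)(\tau^*\otimes h)&=(-1)^{|g||\tau|}(\sigma^*\cup\tau^*)\otimes gh,\\
(\sigma^*\otimes g)(\tau\otimes c)&=(-1)^{|g||\tau|}(\sigma^*\cap\tau)\otimes gc.
\end{align*}
In these formulas and in the differential of $A$, sections are restricted to the relevant smaller star.
\end{definition}

For each simplex $\tau$, restriction maps $A$ to the differential graded algebra $C^*(\tau)\otimes C_*(G_\tau)$. These maps respect differentials and products and are jointly injective, so $A$ is a differential graded algebra, with unit $\sum_v v^*\otimes1$. The complex $B(Y)$ is the sum of the subcomplexes $C_*(\tau)\otimes C_*(Y_\tau)$, on which $A$ acts through these maps. So $B(Y)$ is a differential graded $A$-module.

The augmentation of $C_*(K)$ gives the Mayer--Vietoris map $\varepsilon:B(Y)\to C_*(Y)$, which is a homology isomorphism. Indeed, for a singular simplex $s$ of $Y$, the $\sigma$ such that $s$ lies in $Y_\sigma$ are the faces of a single simplex of $K$, if there are any. Filtering by $\dim s$ therefore shows that $B(Y)$ has the homology of the complex of chains that are small for the open cover $\{Y_v\}$, and this is $H_*(Y)$.

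Thus $H_*(Y)$ is an $H_*(A)$-module for every $LM$-space $Y$. Using $B(Y)/B(Y')$, so is $H_*(Y,Y')$ for every invariant subspace $Y'$. In particular $H_*(A)$ acts on $H_*(LM)$.

\begin{proposition}\label{linear}
$(\xi x)\circ y=\xi(x\circ y)$ for all $\xi\in H_*(A)$ and $x,y\in H_*(LM)$.
\end{proposition}

\begin{proof}
Let $h$ be a map between the chains of two $LM$-spaces, or pairs of them. Suppose that $h$ commutes with $\partial$, takes chains over each $U_\sigma$ to chains over $U_\sigma$, and satisfies $h(gc)=g\,h(c)$ there for $g\in C_*(G_\sigma)$. Then $\sigma\otimes c\mapsto\sigma\otimes h(c)$ commutes with the differential, with the action of $A$ and with $\varepsilon$. So $h_*$ is $H_*(A)$-linear.

Make $LM\times LM$ an $LM$-space through its first factor. The action does not change $\pi$, so $V$ and $W$ are invariant. Every arrow in \eqref{prod} is induced by such an $h$. For the cross product with a cycle, this is associativity of the shuffle product. For the two inclusions it is clear. For $T$ it is Lemma \ref{cap}, because $\pi(gy)=\pi(y)$. For $m$ it holds because $m(\alpha,\beta)$ is based at $\alpha(0)$ and $m(\omega\alpha,\beta)=\omega\, m(\alpha,\beta)$. Finally, the sign $(-1)^{dq}$ depends only on $y$.
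\end{proof}

From now on $M$ is simply connected. Let $R=H_*(\Omega M)$ be the Pontryagin ring. A contraction of $U_\sigma$ to a point $x\in U_\sigma$ gives a family of paths, and conjugation by them is a fiber homotopy equivalence $LM_\sigma\simeq U_\sigma\times\Omega_xM$. Consequently both maps in
\begin{equation}\label{local}
G_\sigma\xrightarrow{\ g\mapsto g(x)\ }\Omega_xM\hookrightarrow LM_\sigma
\end{equation}
are homotopy equivalences. The first is a homomorphism, so all restrictions $H_*(G_\sigma)\to H_*(G_\tau)$ are ring isomorphisms. They form a local system of rings on $K$, which is constant with value $R$ because $\pi_1M=0$. The homotopy class of the composite \eqref{local} does not depend on $x$. It therefore identifies $H_*(LM_\sigma)$ with $R$ as well, compatibly with the inclusions.

Let $F_pA$ be the sum of the terms with $\dim\sigma\ge-p$, and let $F_pB(LM)$ be the sum of the terms with $\dim\sigma\le p$. These are finite filtrations by subcomplexes, and $F_pA\cdot F_{p'}A\subset F_{p+p'}A$. On the associated graded complexes only the singular boundary remains. Hence
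\begin{equation}\label{e1}
E^1(A)=C^*(K)\otimes R,\qquad E^1(B(LM))=C_*(K)\otimes R,
\end{equation}
with $d^1$ the simplicial coboundary and boundary respectively. By the definition of the product on $A$, the product on $E^1(A)$ is the cup product with coefficients in the graded ring $R$.

Choose a $d$-cycle $z=\sum\sigma\otimes z_\sigma\in B(M)\subset B(LM)$ such that $\varepsilon z$ represents $[M]$.

\begin{proposition}\label{duality}
The chain map $\Phi:A\to B(LM)$, $\Phi(\xi)=\xi z$, induces isomorphisms $E^r_{p,q}(A)\cong E^r_{p+d,q}(B(LM))$ for all $r\ge2$. Consequently $\xi\mapsto\xi[M]$ is an isomorphism of filtered groups $H_*(A)\cong\bh_*(LM)$.
\end{proposition}

\begin{proof}
If $\dim\sigma=d$, then $z_\sigma$ is a $0$-chain; let $n_\sigma$ be the sum of its coefficients. The cycle $\bar z=\sum n_\sigma\sigma\in C_d(K)$ represents $[M]$. To see this, note that the shuffle product takes $z$ to a cycle in $\bigcup_\sigma\sigma\times U_\sigma\subset M\times M$. The two projections of this space to $M$ are homotopic along straight segments, and they send that cycle to $\bar z$ and $\varepsilon z$.

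Clearly $\Phi(F_pA)\subset F_{p+d}B(LM)$, and only the terms of $z$ with $\dim\sigma=d$ contribute to the associated graded map. Acting on the constant loop at $x$ is the map \eqref{local}. So in terms of \eqref{e1},
$$\Phi(\varphi\otimes g)=(-1)^{d|g|}(\varphi\cap\bar z)\otimes g.$$
Thus on $E^2$ the map $\Phi$ is the Poincar\'e duality isomorphism $H^{-p}(M;R_q)\cong H_{p+d}(M;R_q)$. It is then an isomorphism on all later pages and, since the filtrations are finite, a filtered isomorphism on homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Put $E^r=E^r(A)$. A differential graded algebra with a finite multiplicative filtration has a spectral sequence of algebras, converging to its homology as an algebra \cite[Theorem 2.14]{MC}. This gives (1), and \eqref{e1} gives (3). By Propositions \ref{unit} and \ref{linear} the identity \eqref{key} holds, so the isomorphism of Proposition \ref{duality} is one of algebras. This gives (2), apart from the naturality of the filtration, which we prove together with (4).

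By Proposition \ref{duality} we may work with $B(LM)$, which does not depend on the ordering of the vertices. Given $f:M\to N$, triangulate $N$ and take $K$ so fine that $f$ has a simplicial approximation $f_0$. Then $f(U_\sigma)\subset U_{f_0\sigma}$. Hence $f_{0\sharp}\otimes(Lf)_\sharp$ is a filtered chain map $B(LM)\to B(LN)$, which corresponds to $(Lf)_\sharp$ under $\varepsilon$. On $E^2$ it is the map
$$H_*(M;H_*(\Omega M))\to H_*(N;H_*(\Omega N))$$
induced by $f$ and $\Omega f$. This map is independent of choices and respects composition, and it determines the maps on all later pages.

Finally take $f=\mathrm{id}$, and compare two triangulations with a third that is fine enough for both. The comparison maps are the identity on $E^2$ and on $H_*(LM)$. So the pages from $E^2$ on, with their products, and the filtration of $\bh_*(LM)$ do not depend on $K$.
\end{proof}

The page $E^1$ depends on $K$. To have a first page that is natural as well, one can replace it by $E^2$ with zero differential. Simple connectivity was used only to make the local system $H_*(G_\sigma)$ constant.

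\section{The Calculations for $S^n$ and $\bcp^n$}

As in \cite{CJY}, we read off the differentials from the additive homology, which was computed by Ziller \cite{Z}. We use the following facts. For $n>1$, the group $H_{2n-2}(LS^n)$ is $\bz$ if $n$ is odd, and has torsion subgroup $\bz/2$ if $n$ is even. For $k\ge0$, the group $H_k(L\bcp^n)$ is $\bz\oplus\bz/(n+1)$ if $k$ is a positive multiple of $2n$, and $\bz$ otherwise.

To pass from $E^\infty$ to the graded commutative algebra $\bh_*(LM)$, it suffices to lift the generators so that the relations still hold. The resulting algebra map is then an isomorphism on associated graded algebras. Relations of filtration at most $-d$ hold automatically, since $F_{-d-1}=0$.

\begin{proof}[Proof of Theorem \ref{spheres}]
For $S^1$ the local system is again constant, since $\pi_1S^1$ acts on $H_*(\Omega S^1)=\bz[t,t^{-1}]$ by conjugation. The spectral sequence lies in the row $q=0$, and the result follows.

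For $n>1$ we have $E^2=\bz[a]/(a^2)\otimes\bz[u]$, with $a\in E^2_{-n,0}$ and $u\in E^2_{0,n-1}$. The differentials are determined by $d^nu=kau^2$ for some integer $k$. Then $H_{2n-2}(LS^n)$ is $\bz/k\bz$, with an additional summand $\bz$ if $n=2$. So $k=0$ for odd $n$, and $k=\pm2$ for even $n$. In the even case $u$ has odd degree, so $d^nu^{2j}=0$ and $d^nu^{2j+1}=\pm2au^{2j+2}$. In both cases $E^\infty$ has the stated presentation, with $b=au$ and $v=u^2$. All the relations, including $b^2=0$, have filtration at most $-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
The case $n=1$ is $S^2$, so let $n>1$. The equivalence $\Omega\bcp^n\simeq S^1\times\Omega S^{2n+1}$ gives $H_*(\Omega\bcp^n)=\Lambda[e]\otimes\bz[u]$ with $|e|=1$ and $|u|=2n$. Here $e^2=0$ for degree reasons. Also $eu=ue$, because the commutator is the Hurewicz image of a Samelson product in the finite group $\pi_{2n+1}(\Omega\bcp^n)$. Thus
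$$E^2=\bz[c]/(c^{n+1})\otimes\Lambda[e]\otimes\bz[u].$$
In total degrees $-3$ and $2n-1$ both $E^2$ and $\bh_*(L\bcp^n)$ are infinite cyclic. No nonzero differential can land in these degrees, so $c$ and $u$ are infinite cycles. The only possible differential on $e$ is $d^{2n}e=kc^nu$, and $\bh_0\cong\bz\oplus\bz/(n+1)$ forces $k=\pm(n+1)$. Hence $E^\infty$ has the stated presentation, with $w=ce$. All its relations have filtration at most $-2n$, except possibly $w^2=0$. That one holds for any lift of $w$, because $2w^2=0$ by graded commutativity and $\bh_{-2}\cong\bz$.
\end{proof}

\end{document}
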